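\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ol}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Varadhan's formulas by two barriers]{Varadhan's formulas with non-constant \\ boundary values: a proof by two barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a heat equation in non-divergence form, with zero initial values and non-negative Dirichlet values that may vanish on part of the boundary. Berti, Magnanini and Marini have shown that Varadhan's formulas hold for this problem and for its resolvent equation, with the intrinsic distance to the set where the boundary values are positive.
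\par
We give a short proof of their theorem, based on the weak maximum principle and two barriers. It uses no gradient estimates for the solutions, no viscosity theory, no large deviations and no Tauberian theorem, and it works in Lipschitz domains.
\end{abstract}

\maketitle

\section{Introduction}

In this note, we give an elementary proof of the main result of \cite{BMM1}, which tells how fast heat enters a cold conductor when only a part of its boundary is heated. We first recall the classical formulas and the known ways to prove them. We then state the theorem and describe the argument.

\subsection{The classical formulas}
Let $\Om\subset\RR^N$ be a bounded domain and let
$$
Lv=\tr\bigl[A(x)\,\na^2 v\bigr]
$$
be a uniformly elliptic operator. Given $f\in C(\pa\Om)$, we denote by $u$ the bounded solution of
\begin{equation}
\label{parabolic}
u_t=Lu \ \mbox{ in } \Om\times(0,\infty), \quad u=0 \ \mbox{ on } \Om\times\{0\}, \quad u=f \ \mbox{ on } \pa\Om\times(0,\infty),
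\end{equation}
and by $U_\ve$, for $\ve>0$, the solution of
\begin{equation}
\label{elliptic}
\ve^2 LU_\ve=U_\ve \ \mbox{ in } \Om, \quad U_\ve=f \ \mbox{ on } \pa\Om.
\end{equation}
\par
For $f\equiv 1$, Varadhan \cite{Va} showed that $-\ve\log U_\ve$ tends, as $\ve\to0^+$, to the distance from $\pa\Om$ in the Riemannian metric $A^{-1}$. Since $U_\ve$ is a Laplace transform of $u$, his Tauberian theorem \cite[Theorem 4.7]{Va} then implies that $-4t\log u$ tends to the square of that distance as $t\to 0^+$.
\par
Evans and Ishii \cite{EI} obtained limits of this type, including one for the exit of a diffusion through a portion of $\pa\Om$, from gradient bounds and the theory of viscosity solutions. Later methods \cite{BP,IK} avoid the gradient bounds, but still rely on viscosity comparison arguments. The probabilistic approach rests on the large deviation principle for diffusion paths \cite{FW}.

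\subsection{Non-constant boundary values}
If $f$ vanishes somewhere, the relevant quantity is the distance $d_\cS$ to the positivity set $\cS$ of $f$, measured along paths inside $\Om$. This distance and our assumptions on $A$ are specified in Section \ref{sec:assumptions}.

\begin{thm}[Varadhan's formulas for non-negative data]
\label{thm:main}
Let $\Om\subset\RR^N$ be a bounded Lipschitz domain. Suppose that $f\in C(\pa\Om)$, $f\ge 0$, and that $\cS=\{x\in\pa\Om: f(x)>0\}$ is not empty. Then the solutions of \eqref{parabolic} and \eqref{elliptic} satisfy
$$
\lim_{t\to0^+}\bigl[-4t\log u(x,t)\bigr]=d_\cS(x)^2 \quad\mbox{and}\quad
\lim_{\ve\to0^+}\bigl[-\ve\log U_\ve(x)\bigr]=d_\cS(x),
$$
uniformly for $x$ in any compact subset of $\Om\cup\cS$.
\end{thm}

For domains of class $C^{1,1}$, this is \cite[Theorem 1.1]{BMM1}, due to Berti, Magnanini and Marini, who apply it to time-invariant surfaces in \cite{BMM1,BMM2}. Their proof starts with step data. It combines a boundary gradient bound, a Bernstein estimate, compactness, the stability of viscosity solutions, and a comparison with a regularized distance through an auxiliary nonlinear problem. An approximation argument then gives continuous data, and the Tauberian theorem gives the parabolic formula.

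\subsection{The two barriers and their origins}
The theorem consists of four bounds, two for $u$ and two for $U_\ve$. Because of the inequality
\begin{equation}
\label{link}
e^{-t/\ve^2}\,u(x,t)\le U_\ve(x),
\end{equation}
only two of them need a proof: an \textit{upper} bound for $U_\ve$ and a \textit{lower} bound for $u$. The first comes from the exponential of a smoothed distance. The second comes from a Gaussian that starts outside $\Om$, enters through $\cS$, and travels to $x$ along an almost shortest path. Both arguments apply directly to the given $f$.
\par
The ingredients are classical. Inequality \eqref{link} is the analytic form of Chernoff's bound for the exit time. The upper barrier is the standard one. Regularized distances are used in \cite{EI,BMM1}, and the version closest to ours, with a strict subsolution that is smooth up to the boundary, is that of Ishii and Souganidis \cite[Sections 2 and 3]{IS}. We smooth by the textbook procedure of \cite[Section 5.3.3]{Ev}.
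\par
The lower barrier is Hopf's function \cite[Lemma 3.4]{GT} with a moving center. Barriers in slanted cylinders are familiar from the parabolic strong maximum principle and from growth lemmas (see, e.g., \cite[Lemma 11]{Ch}), and following a tube around a path is the idea behind the lower bound in \cite{FW}. What we add is the observation that this barrier, suitably scaled, already gives the \textit{sharp} exponent, so that \eqref{link} completes the proof. No result of \cite{BMM1}, \cite{EI} or \cite{Va} is used.

\section{Assumptions and notations}
\label{sec:assumptions}

In this section, we fix the setting and prove the two facts about $d_\cS$ that we need.

\subsection{The matrix $A(x)$}
The matrix $A(x)$ is symmetric, positive definite and locally Lipschitz continuous on $\RR^N$. For $x\in\RR^N$, we use the dual norms
$$
|\xi|_x=\lan A(x)^{-1}\xi,\xi\ran^{1/2}, \qquad \|p\|_x=\lan A(x)\,p,p\ran^{1/2}.
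$$
Expanding $\|p-\frac12A(x)^{-1}\xi\|_x^2\ge0$ gives
\begin{equation}
\label{young}
\lan p,\xi\ran-\|p\|_x^2\le \tfrac14\,|\xi|_x^2 .
\end{equation}
We also fix a number $\Lambda>\max_{\ol\Om}\tr A$ and set $\ol f=\max_{\pa\Om}f$.
\par
Solutions are classical in the interior and continuous up to the boundary, except that $u$ is merely bounded near $\pa\Om\times\{0\}$. The weak maximum principle, in the form that allows for this corner, is recalled in Appendix \ref{app}. It gives $u\ge 0$ and $U_\ve\ge0$.

\subsection{The domain $\Om$}
We use two standard properties of bounded Lipschitz domains.
\begin{enumerate}[(a)]
\item For each $z\in\pa\Om$, there are a ball $B$ centered at $z$ and a unit vector $e$ such that, for all small $s>0$,
$$
(\ol B\cap\ol\Om)+se\subset\Om \quad\mbox{and}\quad z-se\notin\ol\Om.
$$
\item A locally Lipschitz function on $\Om$ with bounded gradient has a Lipschitz extension to $\ol\Om$.
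\end{enumerate}
When $\pa\Om$ is of class $C^1$, one can take for $e$ the inner normal at $z$.

\subsection{The distance $d_\cS$}
The length of an $H^1$ path $\ga:[0,1]\to\RR^N$ is $\int_0^1|\ga'(s)|_{\ga(s)}\,ds$. For $x\in\Om$, we let $d_\cS(x)$ be the infimum of the lengths of the paths such that
$$
\ga(0)=x, \quad \ga([0,1))\subset\Om, \quad \ga(1)\in\cS,
$$
and we set $d_\cS=0$ on $\cS$. This is the distance of \cite[Section 2.3]{BMM1}, where paths that never leave $\Om$ are understood to have infinite cost. It is finite, by (a) and the connectedness of $\Om$. From now on we write $d=d_\cS$.

\begin{lem}[The gradient of $d$]
\label{lem:d}
The function $d$ extends to a Lipschitz function on $\ol\Om$, and $\|\na d(x)\|_x\le1$ for almost every $x\in\Om$.
\end{lem}

\begin{proof}
If the segment from $x$ to $x+\xi$ lies in $\Om$, concatenation of paths gives
$$
|d(x+\xi)-d(x)|\le\int_0^1|\xi|_{x+s\xi}\,ds.
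$$
Hence $d$ is locally Lipschitz in $\Om$ and, where it is differentiable, $\lan\na d(x),\xi\ran\le|\xi|_x$ for all $\xi$. The choice $\xi=A(x)\na d(x)$ gives the bound, and (b) gives the extension. The latter vanishes at each $z\in\cS$, since $d(z+se)=O(s)$ by (a).
\end{proof}

\begin{lem}[Smoothing $d$]
\label{lem:smooth}
For every $\de>0$, there is $\phi\in C^2(\ol\Om)$ such that
$$
d(x)-\de\le\phi(x)\le d(x) \quad\mbox{and}\quad \|\na\phi(x)\|_x<1 \quad\mbox{for all } x\in\ol\Om.
$$
\end{lem}

\begin{proof}
By (a), we can cover $\ol\Om$ with finitely many balls $B_j$ and choose vectors $e_j$, $|e_j|\le1$, so that the compact sets $(\ol{B_j}\cap\ol\Om)+se_j$ lie in $\Om$ for small $s>0$. (For interior balls, take $e_j=0$.) Let $\{\zeta_j\}$ be a smooth partition of unity near $\ol\Om$, subordinate to this cover. Let $\eta$ be a standard mollifier whose radius is smaller than $s$ and than the distances of those compact sets from $\pa\Om$. Set
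$$
d_j(x)=(\eta\star d)(x+se_j), \qquad \psi=\sum_j\zeta_j\,d_j\in C^2(\ol\Om).
$$
For $x\in\ol{B_j}\cap\ol\Om$, the values $d_j(x)$ and $\na d_j(x)$ are averages of $d(y)$ and $\na d(y)$ over points $y\in\Om$ with $|y-x|\le2s$. Lemma \ref{lem:d} and the continuity of $A$ then give $d_j(x)=d(x)+o(1)$ and $\|\na d_j(x)\|_x\le1+o(1)$, uniformly as $s\to0^+$. Since $\sum_j\na\zeta_j=0$, we have
$$
\na\psi=\sum_j\zeta_j\,\na d_j+\sum_j(d_j-d)\,\na\zeta_j .
$$
Thus $\psi=d+o(1)$ and $\|\na\psi(x)\|_x\le1+o(1)$, uniformly on $\ol\Om$. Fix $\theta\in(0,1)$ with $(1-\theta)\max_{\ol\Om}d<\de/4$. Then $\phi=\theta\psi-\de/2$ works for $s$ small enough.
\end{proof}

\section{The formulas with non-constant boundary values}
\label{sec:proof}

In this section, we prove one bound for each of the two problems and deduce Theorem \ref{thm:main} from them.

\subsection{The elliptic problem}
Here we only need an estimate from above.

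\begin{lem}[The upper barrier]
\label{lem:upper}
For every $\de>0$, there is $\ve_0>0$ such that
$$
U_\ve(x)\le\ol f\,e^{-\frac{d(x)-\de}{\ve}} \quad\mbox{for } x\in\ol\Om, \ 0<\ve<\ve_0.
$$
\end{lem}

\begin{proof}
Take $\phi$ from Lemma \ref{lem:smooth} and set $W=\ol f\,e^{-\phi/\ve}$. For all small $\ve$,
$$
\ve^2LW-W=\bigl(\|\na\phi\|_x^2-1-\ve\,L\phi\bigr)\,W<0 \quad\mbox{in } \Om.
$$
On $\cS$ we have $\phi\le0$, so that $W\ge\ol f\ge f$. On the rest of $\pa\Om$ we have $W>0=f$. The maximum principle gives $U_\ve\le W$, and we conclude because $\phi\ge d-\de$.
\end{proof}

\subsection{The parabolic problem}
Here we only need an estimate from below.

\begin{lem}[The lower barrier]
\label{lem:lower}
For every compact set $K\subset\Om\cup\cS$ and every $\de>0$, there are $c,t_0>0$ such that
$$
u(x,t)\ge c\,e^{-\frac{(d(x)+\de)^2}{4t}} \quad\mbox{for } x\in K, \ 0<t<t_0.
$$
\end{lem}

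\begin{proof}
Fix $x_0\in K$ and set $\ell=d(x_0)+\de/2$. Since $K$ is compact and $d$ is continuous, it suffices to prove that $u(x,t)\ge c\,e^{-\ell^2/(4t)}$ for $x\in\ol\Om$ near $x_0$ and small $t$.
\par
(i) \textit{The path.} Join $x_0$ to a point $z\in\cS$ by a path of length less than $\ell$, as in the definition of $d$ (by the constant path, if $x_0\in\cS$). Prolong it by a short segment in the direction $-e$ given by (a), and reverse it. The new path starts outside $\ol\Om$, ends at $x_0$, avoids the compact set $\pa\Om\setminus\cS$, and has length less than $\ell$. These properties persist under $H^1$ approximation with fixed endpoints. After smoothing and reparametrizing at nearly constant speed, we get such a path $\ga\in C^1([0,1];\RR^N)$ with $|\ga'(s)|_{\ga(s)}<\ell$ for all $s$.
\par
By compactness, there are $r,m>0$ such that, whenever $y\in\ol\Om$, $s\in[0,1]$ and $|y-\ga(s)|\le2r$, we have
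\begin{equation}
\label{tube}
s>0, \qquad |\ga'(s)|_y\le\ell, \qquad\mbox{and}\qquad f(y)\ge m \ \mbox{ if } y\in\pa\Om.
\end{equation}
\par
(ii) \textit{The barrier.} Fix $t>0$ and $x\in\ol\Om$ with $|x-x_0|<r$. The path $g(\tau)=\ga(\tau/t)+x-x_0$ reaches $x$ at time $\tau=t$, and \eqref{tube} holds, with $s=\tau/t$, on the compact tube
$$
Q=\bigl\{(y,\tau)\in\ol\Om\times[0,t]: |y-g(\tau)|\le r\bigr\}.
$$
Define
$$
G(y,\tau)=e^{-a\tau-k|y-g(\tau)|^2}, \quad\mbox{where}\quad k=\frac{\ell^2}{2r^2t}, \quad a=\frac{\ell^2}{4t^2}+2k\Lambda.
$$
With $p=2k\,(y-g(\tau))$, we compute on $Q$, using \eqref{young} and \eqref{tube}:
\begin{equation}
\label{sub}
\frac{G_\tau-LG}{G}=-a+\lan p,g'\ran-\|p\|_y^2+2k\tr A(y)<-a+\frac{\ell^2}{4t^2}+2k\Lambda=0.
\end{equation}
\par
(iii) \textit{The comparison.} Since $\tau>0$ on $Q$, the function $w=m\,(G-e^{-kr^2})-u$ is continuous there. Suppose that it has a positive maximum on $Q$, at $(y,\tau)$. Then $|y-g(\tau)|<r$, for otherwise $G\le e^{-kr^2}$ and $w\le-u\le0$ at that point. Also $y\in\Om$, for otherwise $w<m-f(y)\le0$ there. Hence $w_\tau\ge0$ and $Lw\le0$ at $(y,\tau)$, which contradicts \eqref{sub}.
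\par
Therefore $w(x,t)\le0$, that is,
$$
u(x,t)\ge m\,\bigl(e^{-at}-e^{-kr^2}\bigr)=m\,e^{-\frac{\ell^2}{4t}}\Bigl(e^{-\frac{\Lambda\ell^2}{r^2}}-e^{-\frac{\ell^2}{4t}}\Bigr).
$$
The last factor does not depend on $x$ and has a positive limit as $t\to0^+$.
\end{proof}

\subsection{From two bounds to four}
It remains to join the two lemmas by \eqref{link}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $v=e^{t/\ve^2}U_\ve$ solves $v_t=Lv$. It is non-negative at $t=0$, and $v\ge f$ on $\pa\Om\times(0,\infty)$. Hence $u\le v$ by the maximum principle, and this is \eqref{link}.
\par
Fix a compact set $K\subset\Om\cup\cS$ and $\de>0$. For $x\in K$, write $D=d(x)+\de$. Lemma \ref{lem:lower}, \eqref{link} and Lemma \ref{lem:upper} give, for $t<t_0$ and $\ve<\ve_0$,
\begin{equation}
\label{chain}
c\,e^{-\frac{D^2}{4t}-\frac{t}{\ve^2}}\le e^{-\frac{t}{\ve^2}}\,u(x,t)\le U_\ve(x)\le\ol f\,e^{-\frac{D-2\de}{\ve}}.
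\end{equation}
Now tie the two parameters by $2t=\ve D$, so that
$$
\frac{t}{\ve^2}=\frac{D^2}{4t}=\frac{D}{2\ve}.
$$
Since $\de\le D\le\de+\max_{\ol\Om}d$, either parameter is small when the other one is, uniformly in $x$. Taking logarithms in \eqref{chain}, we find for all $x\in K$ and all small $\ve$, respectively all small $t$:
\begin{gather*}
D-2\de-\ve\log\ol f\ \le\ -\ve\log U_\ve(x)\ \le\ D-\ve\log c,\\
D^2-4\de D-4t\log\ol f\ \le\ -4t\log u(x,t)\ \le\ D^2-4t\log c.
\end{gather*}
Letting $\ve$ and $t$ tend to zero, and then $\de$, we obtain both formulas, uniformly on $K$.
\end{proof}

\appendix

\section{The maximum principle}
\label{app}

For \eqref{elliptic}, we used the usual weak maximum principle \cite[Corollary 3.2]{GT}: if $w\in C^2(\Om)\cap C(\ol\Om)$, $\ve^2Lw\ge w$ in $\Om$ and $w\le0$ on $\pa\Om$, then $w\le0$ in $\Om$.
\par
For \eqref{parabolic}, the initial and boundary values disagree on $\cS\times\{0\}$. We therefore used the following standard version, which is also what makes the bounded solution unique. Its proof is included for completeness.

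\begin{lem}
Let $w\in C^{2,1}(\Om\times(0,\infty))$ be bounded on bounded time intervals and continuous on $(\ol\Om\times[0,\infty))\setminus(\pa\Om\times\{0\})$. If $w_t\le Lw$ in $\Om\times(0,\infty)$, and $w\le0$ on $\Om\times\{0\}$ and on $\pa\Om\times(0,\infty)$, then $w\le0$.
\end{lem}

\begin{proof}
For $\sigma>0$, set $h=\max(w-\sigma,0)$ and $E(t)=\int_\Om h^2\,dx$. The function $h(\cdot,t)$ has compact support in $\Om$, locally uniformly in $t>0$. With the bounded vector field $b_j=\sum_i\pa_iA_{ij}$, an integration by parts and \eqref{young} give
$$
E'\le2\int_\Om h\,Lw\,dx=-2\int_\Om\bigl(\|\na h\|_x^2+h\,\lan b,\na h\ran\bigr)\,dx\le CE.
$$
By dominated convergence, $E(0^+)=0$. Hence $E\equiv0$, and $w\le\sigma$ for every $\sigma>0$.
\end{proof}

\end{document}
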